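# A short proof of the classification of indecomposable objects in the center of Deligne's category $\underline{\mathrm{Rep}}\,S_t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flake, Harman and Laugwitz classified the indecomposable objects in the monoidal center of Deligne's category $\underline{\mathrm{Rep}}\,S_t$, using ultraproducts of modular representation categories. We give an elementary proof that treats all $t\in\mathbb C$ at once. A half-braiding is a family of commuting idempotent matrices. An alternating sum shows that long products of the off-diagonal members vanish. A maximal nonzero product then determines a permutation, and an indecomposable object is induced from the centralizer of that permutation.

## 1. The theorem and earlier work

Fix $t\in\mathbb C$. Let $\mathcal R_t=\underline{\mathrm{Rep}}\,S_t$ be Deligne's category [De], the additive Karoubi envelope of the partition category with generating object $X$. An object of its center $\mathcal Z(\mathcal R_t)$ is an object $Y$ with a *half-braiding*: a natural isomorphism $c_A\colon Y\otimes A\to A\otimes Y$ satisfying $c_{A\otimes B}=(1\otimes c_B)(c_A\otimes 1)$. We call objects and morphisms of $\mathcal Z(\mathcal R_t)$ *central*.

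Throughout, $\mu$ is a partition of some $n\ge0$ with no part equal to $1$. The empty partition is allowed. For each $\mu$, fix $\sigma\in S_n$ of cycle type $\mu$, let $\Gamma\subset S_n$ be its centralizer, and put
$$\mathcal A_\mu=\operatorname{Rep}\Gamma\boxtimes\mathcal R_{t-n}.$$
This is the additive Karoubi envelope of the category with objects $V\boxtimes U$ and morphism spaces $\operatorname{Hom}(V,V')\otimes\operatorname{Hom}(U,U')$.

The restriction $\operatorname{Res}\colon\mathcal R_t\to\mathcal A_\mu$ is the symmetric monoidal functor sending the Frobenius algebra $X$ to $(\mathbb C^n\boxtimes\mathbf 1)\oplus(\mathbf 1\boxtimes X)$. We let $\sigma$ act on $\operatorname{Res}X$ by permuting coordinates in the first summand and trivially on the second.

For a finite symmetric group, a module induced from the centralizer of $\sigma$ has the half-braiding
$$(g\otimes m)\otimes x\longmapsto g\sigma g^{-1}x\otimes(g\otimes m).\tag{1}$$
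Expressing this through the map $\eta\colon m\mapsto1\otimes m$ gives a definition valid for every $t$.

**Definition.** For $M\in\mathcal A_\mu$, let $W_\mu(M)$ denote a central object $(W,c)$ with a morphism $\eta\colon M\to\operatorname{Res}W$ such that:

- **(W1)** $F\mapsto\operatorname{Res}(F)\,\eta$ is a bijection $\operatorname{Hom}_{\mathcal R_t}(W,Y)\to\operatorname{Hom}_{\mathcal A_\mu}(M,\operatorname{Res}Y)$ for every $Y\in\mathcal R_t$;
- **(W2)** $\operatorname{Res}(c_X)\circ(\eta\otimes1)=(\sigma\otimes\eta)\circ\mathrm{flip}$ on $M\otimes\operatorname{Res}X$.

We prove below that this object exists and is unique up to isomorphism. The object $\underline W_{\mu,V,U}$ of [FHL, Definitions 3.4 and 3.6] is $W_\mu(V\boxtimes U)$. Indeed, its underlying object is defined by the adjunction (W1). Its half-braiding is defined as the ultraproduct of the maps (1), and the case $g=1$ of (1) is (W2).

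**Theorem.** *Let $t\in\mathbb C$ be arbitrary.*

**(a)** *The assignments $M\mapsto W_\mu(M)$ give an equivalence of $\mathbb C$-linear categories*
$$\bigoplus_\mu\mathcal A_\mu\;\simeq\;\mathcal Z(\mathcal R_t).$$

**(b)** *The object $\underline W_{\mu,V,U}$ is indecomposable if and only if $V$ is irreducible and $U$ is indecomposable. Every indecomposable central object is isomorphic to one of these, and it determines $\mu$ and the isomorphism classes of $V$ and $U$.*

### Earlier proofs

Flake and Laugwitz [FL] constructed a family of central objects. The theorem is due to Flake, Harman and Laugwitz [FHL, Theorem 3.9, Proposition 3.11, Corollary 3.13]. They use the realization of $\mathcal R_t$ inside an ultraproduct of representation categories of symmetric groups [De, Ha], which involves positive characteristic when $t$ is algebraic. They extend this realization to centers, transfer the classification for finite groups [DPR, Wi] by Łoś's theorem, and bound $n$ using a filtration.

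Etingof and Snowden [ES, Theorem 1.2] gave a second determination of the center, within a theory that covers many oligomorphic groups. They work in the abelian envelope, realized as modules over a completed group algebra, and describe half-braidings through the fundamental group. Their proof, outlined in [ES, §1.2], then has three parts:

1. a correspondence between "c-functors" and closed conjugation-stable sets, which defines the support of a central object;
2. a representation-theoretic smallness condition on supports, converted into a combinatorial one;
3. a criterion in terms of isolated points of small sets.

### What is new

The contribution here is the proof. The main difficulty is to show that every indecomposable central object comes from one conjugacy class of finitely supported permutations. We settle it by two short computations with commuting idempotents, Lemma 3 and Proposition 4. They replace the ultraproducts of [FHL] and the support theory of [ES].

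The argument uses no abelian envelope, no semisimplicity of $\mathcal R_t$, and no knowledge of the indecomposables of $\mathcal R_t$. It has no case distinction on $t$. Beyond the definitions, the only representation theory needed is Maschke's theorem and Schur's lemma for $\Gamma$.

Several ideas are borrowed, and we prove what we need of each. The matrix model in §2 is due to Harman and Snowden [HS]. Lemma 2 is a coordinate form of [FL, Proposition 3.1]. Its relations are those of a commutative "magic unitary" [Wa, BS], and its coefficients are special cases of those used in [ES]. Our maximal product plays the role of an isolated point in [ES]. Section 5 adapts the classical argument for finite groups.

## 2. Deligne's category as a category of matrices

Let $\Omega=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. Let $G=\bigcup_NS_N$ be the group of finitely supported permutations of $\Omega$, and let $G_m$ be the pointwise stabilizer of $[m]$.

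An *index set* is a finite disjoint union $I$ of $G$-sets $\Omega^k$. Products of index sets are index sets. Write $I_N$ for the set of tuples in $I$ with entries in $[N]$. A function on $I$ is *smooth* if it is $G_m$-invariant for some $m$.

**Integration.** The group $G_m$ has finitely many orbits on $I$. For $N\ge m$, an orbit whose tuples have $r$ distinct entries outside $[m]$ meets $I_N$ in $(N-m)(N-m-1)\cdots(N-m-r+1)$ points. So for a $G_m$-invariant function $\phi$ there is a unique polynomial $P_\phi$ with
$$\sum_{x\in I_N}\phi(x)=P_\phi(N)\qquad(N\ge m).$$
Its degree is at most the maximal length of a tuple in $I$. Define
$$\int_I\phi(x)\,dx=P_\phi(t).$$
This integral is linear. It is $G$-invariant, because each $g\in G$ preserves $I_N$ for large $N$. *For finitely supported $\phi$ it is the ordinary sum.*

Fubini's rule also holds. Let $\phi$ be $G_m$-invariant on $I\times J$, and write $P_{\phi(x,\cdot)}(N)=\sum_j\psi_j(x)N^j$. The functions $\psi_j$ are $G_m$-invariant. For $N\ge m$ and $x\in I_N$, the function $\phi(x,\cdot)$ is $G_N$-invariant, so its sum over $J_N$ is $\sum_j\psi_j(x)N^j$. Summing over $x\in I_N$ gives the polynomial identity $P_\phi(N)=\sum_jP_{\psi_j}(N)N^j$. At $N=t$ it reads $\int_{I\times J}\phi=\int_I\int_J\phi$. The other order is symmetric.

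**Matrices.** A *$J\times I$ matrix* is a smooth function on $J\times I$. Put
$$(BA)(z,x)=\int_JB(z,y)A(y,x)\,dy,\qquad(g\cdot A)(y,x)=A(g^{-1}y,g^{-1}x).$$
Multiplication is associative by Fubini's rule, has the usual identity matrices, and is preserved by $G$.

We integrate a family of matrices entry by entry, provided it is smooth jointly in the parameter and the two indices. All families below have this property. By Fubini's rule, multiplication by a fixed matrix commutes with integration.

For a subgroup $K\subset G$, define a category $\mathcal M(K)$. Its objects are pairs $(I,e)$, where $I$ is an index set and $e$ is a $K$-invariant idempotent $I\times I$ matrix. A morphism $(I,e)\to(I',e')$ is a $K$-invariant matrix $F$ with $F=e'Fe$. This category is additive and idempotent-complete. It is symmetric monoidal under the Kronecker product.

Since $\sigma$ moves exactly the points of $[n]$, its centralizer in $G$ is $H=\Gamma\times G_n$.

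**Lemma 1.** *There are symmetric monoidal equivalences $\mathcal M(G)\simeq\mathcal R_t$ and $\mathcal M(H)\simeq\mathcal A_\mu$, under which the inclusion $\mathcal M(G)\to\mathcal M(H)$ is $\operatorname{Res}$.*

*Proof.* For a set partition $\pi$ of $l+k$ points, let $T_\pi$ be the indicator function of the tuples in $\Omega^l\times\Omega^k$ that are constant on the blocks of $\pi$. The $T_\pi$ are unitriangularly related to the indicator functions of the $G$-orbits. They therefore form a basis of the $G$-invariant matrices.

Suppose that stacking $\pi$ and $\rho$ gives the partition $\pi\circ\rho$ and $\ell$ components contained in the middle row. For fixed $z,x$ and large $N$,
$$\sum_{y}T_\pi(z,y)T_\rho(y,x)=N^\ell\,T_{\pi\circ\rho}(z,x),$$
where $y$ runs over tuples with entries in $[N]$. Hence $T_\pi T_\rho=t^\ell T_{\pi\circ\rho}$, which is the composition law of the partition category. The Kronecker product corresponds to juxtaposition. Taking sums and summands gives $\mathcal M(G)\simeq\mathcal R_t$.

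Now put $\Omega'=\Omega\setminus[n]$. The $H$-stable subset $[n]^j\times(\Omega')^l\subset\Omega^{j+l}$ defines a diagonal idempotent, and so an object $B_{j,l}$ of $\mathcal M(H)$. The groups $\Gamma$ and $G_n$ act on the two factors separately, and $\Omega'\cap[N]$ has $N-n$ elements. The computation above therefore identifies the full subcategory on the $B_{j,l}$ with the full subcategory of $\mathcal A_\mu$ on the objects $(\mathbb C^n)^{\otimes j}\boxtimes X^{\otimes l}$.

Both subcategories generate under sums and summands. For the first, use $\Omega=[n]\sqcup\Omega'$. For the second, use that $(\mathbb C^n)^{\otimes n}$ contains the regular representation of $\Gamma$. The resulting equivalence respects tensor products and sends the Frobenius algebra $\Omega=[n]\sqcup\Omega'$ to $\operatorname{Res}X$. ∎

We use these identifications from now on.

## 3. Half-braidings in coordinates

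**Lemma 2.** *Half-braidings on $Y=(I,e)\in\mathcal M(G)$ correspond bijectively to families of $I\times I$ matrices $u_{ab}=eu_{ab}e$, for $a,b\in\Omega$, satisfying:*

- **(R0)** $g\cdot u_{ab}=u_{g(a),g(b)}$ *for all* $g\in G$;
- **(R1)** *the $u_{ab}$ commute with one another;*
- **(R2)** $u_{ab}u_{ab'}=\delta_{bb'}u_{ab}$ *and* $u_{ab}u_{a'b}=\delta_{aa'}u_{ab}$;
- **(R3)** $\int_\Omega u_{ab}\,db=e$ *and* $\int_\Omega u_{ab}\,da=e$.

*A morphism $F\colon Y\to Y'$ between central objects is central if and only if $Fu_{ab}=u'_{ab}F$ for all $a,b$.*

*Proof.* A morphism $c_X\colon Y\otimes X\to X\otimes Y$ is the same as a family of blocks
$$u_{ab}(i,j)=c_X\big((a,i),(j,b)\big)$$
with $u_{ab}=eu_{ab}e$ and (R0). The half-braiding axiom forces $c_{\mathbf 1}=e$, and forces $c_{X^{\otimes k}}$ to have blocks $u_{a_kb_k}\cdots u_{a_1b_1}$.

The morphisms with respect to which these maps are natural are closed under linear combinations, composition and tensor product. The partition category is generated by the crossing, the one-block partitions $X^{\otimes2}\rightleftarrows X$, and the one-block partitions $\mathbf 1\rightleftarrows X$. Indeed, the last four produce every one-block partition, and every partition is a tensor product of one-block partitions up to permutations. Written in blocks, naturality for the crossing is (R1), naturality for $X^{\otimes2}\rightleftarrows X$ is (R2), and naturality for $\mathbf 1\rightleftarrows X$ is (R3).

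When these relations hold, $c$ extends uniquely to sums and summands, and the extension is still multiplicative. By (R2) and (R3), $c_X$ has an inverse whose $(b,a)$ block is $u_{ab}$. So $c$ is invertible. Finally, $F$ commutes with the half-braidings exactly when it does so at $X$. ∎

If $q$ is an idempotent central endomorphism of $Y$, then $(I,q)$ with the family $qu_{ab}$ is a central direct summand of $Y$. So idempotents split in the center. Endomorphism spaces are finite-dimensional, so every central object is a finite direct sum of indecomposable ones.

## 4. Finding the permutation

Fix a central object $Y=(I,e)$ with coefficients $u_{ab}$. One may read $u_{ab}$ as the condition "$b$ is sent to $a$". An *arrow* is a pair $b\to a$ of **distinct** points of $\Omega$. For a finite set $f$ of arrows, define the idempotent
$$u_f=\prod_{(b\to a)\in f}u_{ab},\qquad u_\varnothing=e.$$
If $u_f\ne0$, then by (R2) no two arrows of $f$ have the same source or the same target.

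**Lemma 3.** *Suppose the tuples in $I$ have length at most $k$. If $u_f\neq0$, then $|f|\le6k+3$.*

*Proof.* Suppose $|f|>6k+3$. Each arrow of $f$ shares an endpoint with at most two others. We can therefore greedily choose a subset $f'\subset f$ of $2k+2$ pairwise disjoint arrows. Put $p=u_{f'}$. Then $p\ne0$, since it is a factor of $u_f$. Let $B$ be the set of targets of $f'$. We claim that
$$\sum_{w\in\operatorname{Sym}(B)}\operatorname{sgn}(w)\;w\cdot p=0.\tag{2}$$
A position $(i,j)\in I\times I$ involves at most $2k$ points of $\Omega$, so it is fixed by some transposition $\tau\in\operatorname{Sym}(B)$. At that position, the terms of (2) indexed by $w$ and $\tau w$ cancel. This proves (2).

Every $w\neq1$ in $\operatorname{Sym}(B)$ fixes all sources of $f'$ and moves the target of some arrow $b\to a$ in $f'$. Then $p$ has the factor $u_{ab}$ and $w\cdot p$ has the factor $u_{w(a),b}$. Hence $p\,(w\cdot p)=0$ by (R2). Multiplying (2) by $p$ gives $p=0$, a contradiction. ∎

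For $g\in G$, put
$$p_g=\prod_{b:\;g(b)\ne b}u_{g(b),b},$$
so that $h\cdot p_g=p_{hgh^{-1}}$. Say that a matrix $A$ with rows indexed by $I$ has *weight* $g$ if
$$u_{ab}A=\delta_{a,g(b)}A\qquad\text{for all }a,b\in\Omega.$$
A nonzero matrix has at most one weight. Consequently,
$$p_gA=0\quad\text{if $p_g$ has weight $g$ and $A$ has weight $g'\ne g$,}\tag{3}$$
because by (R1) the product $p_gA$ has both weights.

The conjugacy classes of $G$ are exactly the classes $C_\mu$ of our chosen permutations $\sigma$. We need to integrate over them. For a tuple $x\in\Omega^n$ with distinct entries, let $\sigma_x\in C_\mu$ send $x_i$ to $x_{\sigma(i)}$ and fix all other points. The map $x\mapsto\sigma_x$ is $G$-equivariant, and each fiber has $|\Gamma|$ elements. Define
$$\int_{C_\mu}\psi(g)\,dg=\frac1{|\Gamma|}\int_{\Omega^n}\psi(\sigma_x)\,dx,$$
where the integrand is $0$ on tuples with a repeated entry. This integral is again $G$-invariant, obeys Fubini's rule, and is the ordinary sum for finitely supported $\psi$.

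**Definition.** The central object $Y$ has *type* $\mu$ if $p_g$ has weight $g$ for every $g\in C_\mu$, and
$$\int_{C_\mu}p_g\,dg=e.\tag{4}$$

Direct sums and direct summands of objects of type $\mu$ have type $\mu$.

**Proposition 4.** *Every indecomposable central object has type $\mu$ for some $\mu$.*

*Proof.* We have $u_\varnothing=e\ne0$. By Lemma 3, there is a maximal set of arrows $f$ with $p:=u_f\ne0$.

Suppose $b$ is not a source in $f$. By maximality, $pu_{ab}=0$ for all $a\ne b$. So (R3) gives
$$p=\int_\Omega pu_{ab}\,da=pu_{bb}.$$
Since $p\neq0$, (R2) shows that $b$ is not a target in $f$ either.

Thus $f$ is an injective map from its finite set of sources to itself. Extending it by the identity gives a permutation $g_0\in G$ with $p=p_{g_0}$. Moreover $p$ has weight $g_0$. We have just checked the required identities when $b$ is not a source, and they follow from (R2) when $b$ is a source.

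Let $C_\mu$ be the class of $g_0$. By (R0), $p_g$ has weight $g$ for every $g\in C_\mu$. By (3), these idempotents are pairwise orthogonal. Put
$$E=\int_{C_\mu}p_g\,dg.$$
This matrix is $G$-invariant and commutes with all $u_{ab}$, so it is a central endomorphism of $Y$. Orthogonality gives $Ep_g=p_g$ for all $g\in C_\mu$. Hence $E\neq0$, and integrating over $g$ gives $E^2=E$. Since $Y$ is indecomposable, $E=e$. ∎

## 5. Objects of a given type

Let $Y=(I,e)$ have type $\mu$. The idempotent $p_\sigma$ is $H$-invariant, so it defines an object
$$Y_\sigma=(I,p_\sigma)\in\mathcal M(H)=\mathcal A_\mu.$$

**Lemma 5.** *For every $Y'\in\mathcal M(G)$, the map $F\mapsto Fp_\sigma$ is a bijection*
$$\operatorname{Hom}_{\mathcal M(G)}(Y,Y')\longrightarrow\operatorname{Hom}_{\mathcal M(H)}(Y_\sigma,Y').$$
*If $Y'$ is central, then $F$ is central if and only if $Fp_\sigma$ has weight $\sigma$ with respect to the coefficients $u'_{ab}$ of $Y'$.*

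*Proof.* Let $A\colon Y_\sigma\to Y'$ be a morphism in $\mathcal M(H)$. For $g=h\sigma h^{-1}$, put $A_g=h\cdot A$. This is well defined because $A$ is $H$-invariant, and it satisfies $A_g=A_gp_g$. The matrix
$$\widetilde A=\int_{C_\mu}A_g\,dg$$
is a $G$-invariant morphism $Y\to Y'$. By (3), $\widetilde Ap_\sigma=A$. If $A=Fp_\sigma$, then $A_g=Fp_g$, so $\widetilde A=F$ by (4). This proves the bijection.

If $F$ is central, then $u'_{ab}Fp_\sigma=Fu_{ab}p_\sigma=\delta_{a,\sigma(b)}Fp_\sigma$. Conversely, suppose $Fp_\sigma$ has weight $\sigma$. Translating by $G$, we see that $Fp_g$ has weight $g$ for all $g\in C_\mu$. Thus
$$(u'_{ab}F-Fu_{ab})\,p_g=0.$$
Integrating over $g$ and using (4) gives $u'_{ab}F=Fu_{ab}$. ∎

**Proposition 6.** *There are no nonzero central morphisms between objects of different types. The functor $Y\mapsto Y_\sigma$, $F\mapsto Fp_\sigma$, is an equivalence from the full subcategory of central objects of type $\mu$ to $\mathcal A_\mu$.*

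*Proof.* Let $Y$ and $Y'$ have types $\mu$ and $\mu'$. By Lemma 5, central morphisms $Y\to Y'$ correspond to morphisms $A\colon Y_\sigma\to Y'$ of weight $\sigma$. For such an $A$, (3) and (4) give
$$A=\int_{C_{\mu'}}p'_gA\,dg=\begin{cases}p'_\sigma A&\text{if }\mu'=\mu,\\0&\text{if }\mu'\ne\mu.\end{cases}$$
Conversely, if $\mu'=\mu$ and $A=p'_\sigma A$, then $A$ has weight $\sigma$. This proves the first assertion and shows that the functor is fully faithful.

For essential surjectivity, let $M=(J,\varepsilon)\in\mathcal M(H)$. On $I=\Omega^n\times J$, define diagonal matrices with entries $0$ and $1$ as follows:

- $e$ has a $1$ at $(x,j)$ when $x$ has distinct entries;
- $u_{ab}$ has a $1$ at $(x,j)$ when, in addition, $\sigma_x(b)=a$.

Relations (R0)–(R3) hold because $\sigma_x$ is a permutation depending equivariantly on $x$. We obtain a central object $Y$.

For $g\in C_\mu$, the matrix $p_g$ selects those $(x,j)$ for which $\sigma_x$ agrees with $g$ on the $n$ points moved by $g$. As $\sigma_x$ moves only $n$ points, this means $\sigma_x=g$. So $Y$ has type $\mu$.

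The set $D=\{x:\sigma_x=\sigma\}$ is finite, nonempty and $H$-stable. Let $v$ be its indicator function, viewed as a column vector indexed by $\Omega^n$. The morphisms
$$v\otimes\varepsilon\colon M\to Y_\sigma,\qquad|D|^{-1}v^{\mathsf T}\otimes\varepsilon\colon Y_\sigma\to M$$
compose to the identity of $M$. So $M$ is the image of an idempotent endomorphism of $Y_\sigma$. By full faithfulness, this idempotent comes from an idempotent central endomorphism of $Y$. The corresponding summand of $Y$ has type $\mu$ and is sent to an object isomorphic to $M$. ∎

## 6. Proof of the theorem

**(a)** By Propositions 4 and 6, the center is the direct sum of its subcategories of objects of type $\mu$, and $Y\mapsto Y_\sigma$ identifies these with the categories $\mathcal A_\mu$. It remains to show that the inverse equivalence is $M\mapsto W_\mu(M)$.

Given $M\in\mathcal A_\mu$, choose $Y$ of type $\mu$ and an identification $M=Y_\sigma$. Put $\eta=p_\sigma\colon Y_\sigma\to\operatorname{Res}Y$. Condition (W1) is Lemma 5. Written in blocks, (W2) says
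$$u_{ab}\eta=\delta_{a,\sigma(b)}\eta,$$
that is, $\eta$ has weight $\sigma$. This holds for $p_\sigma$, so $W_\mu(M)$ exists.

Suppose $(W,\eta')$ also satisfies (W1) and (W2). Then $\eta'$ has weight $\sigma$, so Lemma 5 gives a central morphism $F\colon Y\to W$ with $F\eta=\eta'$. Both pairs have the universal property (W1), so $F$ is invertible. Hence $W\cong Y$ as central objects.

**(b)** By Maschke's theorem and Schur's lemma, $\mathcal A_\mu$ is the direct sum, over the irreducible representations $V$ of $\Gamma$, of the subcategories $V\boxtimes\mathcal R_{t-n}\simeq\mathcal R_{t-n}$. Its indecomposable objects are therefore the $V\boxtimes U$ with $V$ irreducible and $U$ indecomposable, and such an object determines $V$ and $U$ up to isomorphism. If $V$ or $U$ is zero or decomposable, then $V\boxtimes U$ is zero or decomposable. Now apply (a). ∎

The semisimplicity criterion [FHL, Theorem 3.3] follows at once. For this corollary only, we use the known fact that $\mathcal R_s$ is semisimple if and only if $s\notin\mathbb Z_{\ge0}$ [De, CO].

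**Corollary.** *The category $\mathcal Z(\mathcal R_t)$ is semisimple if and only if $t\notin\mathbb Z_{\ge0}$.*

*Proof.* The center is a direct sum of copies of categories $\mathcal R_{t-n}$ with $n\ge0$, and $\mathcal R_t$ itself occurs for $\mu=\varnothing$. If $t\notin\mathbb Z_{\ge0}$, then no $t-n$ lies in $\mathbb Z_{\ge0}$. ∎
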